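# Integrable Rational Operators generate Integrable Systems or are Linearizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=AB^{-1}$ be a rational differential operator of positive degree which is integrable in the sense of Carpentier. Carpentier proved that the Lenard–Magri scheme for $L$ never stops when $L$ is weakly non-local and respects a parity. We drop both assumptions and show that either the scheme produces an integrable system from a suitable element of $\operatorname{Ker}B$, or $L$ is linearizable. A test on a single canonical density guarantees the first alternative. We also prove that every hereditary rational operator of positive degree becomes integrable after a differential substitution, and we extend the existence theorem to several fields.

## 0. Introduction

Let $\mathcal K$ be a field of differential functions in $u$ [BDSK09], with total derivative $\partial$ and algebraically closed field of constants $\mathcal C\supset\mathbb C$. We write $X_F$ for the evolutionary vector field of $F$, $D_F$ for its Fréchet derivative, and $\{F,G\}=X_FG-X_GF$. An *integrable system* is a commuting family of functions of unbounded differential orders.

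Let $L=AB^{-1}$ be a rational operator, written in minimal form. It is a *recursion operator* for $G$ if $\mathcal L_G(L):=X_G(L)-[D_G,L]$ vanishes. It is *hereditary* [Fu79] if, for all $F$,
$$\mathcal L_{AF}(L)=L\,\mathcal L_{BF}(L).\tag{0.1}$$
It is *integrable* [Car17] if the pencil $P=A-\lambda B$ satisfies
$$X_{PF}(P)G-X_{PG}(P)F=P\mu(F,G)\tag{0.2}$$
for a bidifferential operator $\mu$ of degree at most one in $\lambda$. We say that $L$ *generates an integrable system* if the Lenard–Magri scheme
$$BF_{n+1}=AF_n,\qquad n\ge0,\tag{0.3}$$
has a solution for which the $BF_n$ form an integrable system. We add *from $\operatorname{Ker}B$* if $BF_0=0$. Such an $L$ must be integrable and of positive degree (Section 1.1). This paper is about the converse.

The closest earlier results concern weakly non-local operators, that is, differential operators plus finite sums $\sum p_i\partial^{-1}q_i$. Sanders and Wang [SW01] use a scaling symmetry. Sergyeyev [Se05] assumes a seed symmetry and a normality condition, which includes $p_iq_j\in\partial\mathcal K$. Carpentier [Car17, Theorem 0.4] solves (0.3) from every $F_0\in\operatorname{Ker}B$ under a parity assumption, and obtains unbounded orders under a further condition. The difference case is studied in [CMW19]. We need no weak non-locality, parity, scaling, seed or Hamiltonian structure.

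Let $L=a\partial^N+\cdots$ with $N>0$, and adjoin $a^{1/N}$ to $\mathcal K$. As in the symmetry approach [MSS91], define the *canonical densities* $\rho_k$ and their gradients by
$$\partial=\sum_{k\ge-1}\rho_kL^{-k/N},\qquad \gamma_k=\frac{\delta\rho_k}{\delta u}.\tag{0.4}$$
Call $L$ *non-degenerate* if $\gamma_k\notin\mathcal C\gamma_{-1}$ for at least one $k\ge1$, and *degenerate* otherwise.

**Theorem 0.1.** *For a non-degenerate rational operator $L=AB^{-1}$ of positive degree, the following are equivalent:*

1. *$L$ is integrable;*
2. *$L$ generates an integrable system;*
3. *$L$ generates an integrable system from $\operatorname{Ker}B$.*

*In that case the system in (3) can be chosen to commute with every $G$ for which $L$ is a recursion operator. These $G$ include the $BF_n$, they conserve all the $\rho_k$, and the $\gamma_k$ have unbounded orders.*

The next two theorems involve changes of variables. They are stated in the *analytic case*: functions are meromorphic in finitely many of $x,u,u',\dots$, and we work near a generic point. Suppose that $y'\neq0$ and that
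$$E=D_v-\frac{v'}{y'}D_y\neq0.$$
A flow $u_t=H$ induces $v_t=EH$ at fixed $y$. We therefore call $ELE^{-1}$, expressed through $\partial_y=(y')^{-1}\partial$, the operator $L$ *in the variables $(y,v)$*.

**Theorem 0.2.** *Let $L$ be a degenerate integrable operator of positive degree. Then $L$ is linearizable: after adjoining primitives of $\rho_{-1}$ and $\rho_0$, there are variables $(y,v)$ in which the coefficients of $L$ depend on $y$ only.*

Hereditary operators need not be integrable [Car17]. We show that, in positive degree, the difference is only a choice of variables.

**Theorem 0.3.** *Let $L$ be a hereditary rational operator of positive degree. There are differential functions $y,v$ such that, in the variables $(y,v)$, the operator $L$ has coefficients depending only on $y,v,v_y,\dots$ and is integrable. If $L$ is non-degenerate, so is the new operator.*

Together these results give a dichotomy with no further hypothesis: **after a differential substitution, every hereditary rational operator of positive degree generates an integrable system or is linearizable.**

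For $\ell$ fields, $A$ and $B$ are $\ell\times\ell$ matrices and the definitions (0.1)–(0.3) are unchanged. As $\lambda=z^r\to\infty$, the system $PF=0$ splits formally into blocks $s'=(q+U_q)s$, with distinct scalar *exponents* $q\in z\mathcal K[z]$ and $U_q=O(1)$ (Lemma 1.2). An exponent is *simple* if its block has size one. For $q\ne0$ put
$$\rho^q=\operatorname{tr}(q+U_q),\qquad\gamma^q=\delta\rho^q/\delta u.$$
The canonical densities are now the coefficients of the $\rho^q$. Let $W\subset\mathcal K^\ell$ be the $\mathcal C$-span of the coefficients of the positive powers of $z$ in all the $\gamma^q$. Call $L$ *non-degenerate* if some coefficient of a negative power lies outside $W$. Call $L$ *irreducible* if it is not conjugate over $\mathcal K(\partial)$ to a block triangular matrix.

**Theorem 0.4.** *Let $\mathcal K$ be algebraically closed. Let $L$ be an integrable matrix operator which is irreducible, or whose non-zero exponents are simple. Assume one of the following:*

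- *(a) the gradients of the canonical densities have unbounded orders;*
- *(b) $L$ is non-degenerate and has an inverse whose entries have negative degree.*

*Then $L$ generates an integrable system from $\operatorname{Ker}B$, with the additional properties stated in Theorem 0.1.*

Section 1 contains preliminaries, and Section 2 proves Theorem 0.3. In Section 3 we turn the eigenvectors of $L$ into a finite-dimensional Lie algebra. Section 4 obtains the hierarchy from its semisimple part, and Section 5 treats the remaining case.

The examples of Section 6 show that several hypotheses are needed. Non-degeneracy cannot be dropped from Theorem 0.1, and without parity not every $F_0\in\operatorname{Ker}B$ works. The substitution in Theorem 0.3 is necessary, as is the hypothesis "irreducible or simple" in Theorem 0.4. We do not decide which linearizable operators generate a local hierarchy in the original variables; both behaviours occur.

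Several tools come from earlier work. Operators whose image is a Lie subalgebra, and the brackets they induce, appear in [ZS01] and [KL07]. The matrices $\Theta_i$ below are Marvan's characteristic elements [Ma93], and their covariant derivatives form Sakovich's cyclic bases [Sa02]. A general link between recursion operators and zero-curvature representations was conjectured in [BM06]. Producing flows from a formal block diagonalization is the method of Drinfeld and Sokolov [DS85]. Singular chains are a standard notion for linear relations [SSW05].

## 1. Preliminaries

### 1.1. Rational operators

Minimality of $AB^{-1}$ means that $S_1A+S_2B=1$ for some differential operators $S_1,S_2$ [CDSK14]. We write
$$D_{AF}=AD_F+(D_A)_F,\qquad (D_A)_F(H)=X_H(A)F.$$
Thus $D_{AF}-LD_{BF}$ has degree bounded independently of $F$. If $\deg L\le0$, the orders of the $BF_n$ in (0.3) therefore stay bounded.

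A multilinear differential expression which vanishes on $\mathcal K$ is zero. Hence identities between such expressions persist in differential extensions. A *linear family* $W_F$ is a pseudodifferential operator whose coefficients are linear differential expressions in $F$. Its degree is the largest index of a non-zero expression. The terms containing $D_F$ cancel in (0.1), so (0.1) is an identity of linear families.

**Lemma 1.1.** *Let $\ell=1$ and $L=a\partial^N+\cdots$ with $N\ne0$. If $W_F\ne0$ is a linear family of degree $d$, then $[W_F,L]$ has degree $d+N-1$.*

*Proof.* If $w(F)$ is the leading coefficient of $W_F$, the coefficient in question is $d\,a'w(F)-Na\,w(F)'$. The highest derivative of $F$ in it does not cancel. ∎

We use the following results of [Car17], numbered as in the arXiv version.

- **(C1)** An operator which generates an integrable system is integrable (Proposition 3.14).
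- **(C2)** A hereditary $AB^{-1}$ is integrable if $B$ alone satisfies an identity of the form (0.2) (Lemma 3.8).
- **(C3)** A hereditary operator with left minimal decomposition $C^{-1}J$ is integrable if $C$ and $J$ have no common right factor (Proposition 3.20).
- **(C4)** Let $L$ have non-local part $\sum p_i\partial^{-1}q_i$, with both families linearly independent. Then $A(\operatorname{Ker}B)=\langle p_i\rangle$ and $q_i\operatorname{Im}B\subset\partial\mathcal K$. Moreover $L$ is integrable if and only if it is hereditary and the $q_i$ are variational derivatives (proof of Lemma 4.9, and Proposition 4.11).

### 1.2. Changes of variables

Let $\ell=1$. For an operator $Z$ put $\Delta_H(Z)=X_H(Z)+ZD_H$, so that $\Delta_H(D_f)=D_{X_Hf}$. Given $y$ with $y'\ne0$, put
$$\hat D_f=D_f-f_yD_y,\qquad \hat X_H=X_H-X_H(y)\partial_y,\qquad\hat\Delta_H(Z)=\Delta_H(Z)-X_H(y)\partial_yZ .$$
The derivation $\hat X_H$ kills $y$ and commutes with $\partial_y$. It acts on operators through their coefficients in $\partial_y$, that is, $\hat X_H(Z)=X_H(Z)-[X_H(y)\partial_y,Z]$. The Leibniz rule gives
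$$\begin{gathered}\hat X_Hf=\hat D_f(H),\qquad\hat D_{f_y}=\partial_y\hat D_f,\qquad\hat\Delta_H(\hat D_f)=\hat D_{\hat X_Hf},\\ \hat\Delta_H(CZ)=\hat X_H(C)Z+C\hat\Delta_H(Z).\end{gathered}\tag{1.1}$$
If $L_1=ZLZ^{-1}$, applying $\Delta_H$ to $L_1Z=ZL$ gives
$$Z\mathcal L_H(L)Z^{-1}=X_H(L_1)-[\Delta_H(Z)Z^{-1},L_1]=\hat X_H(L_1)-[\hat\Delta_H(Z)Z^{-1},L_1].\tag{1.2}$$

In the analytic case we identify $\partial^n$ with the contact form $\theta_n=du^{(n)}-u^{(n+1)}dx$. Then $\hat D_f$ corresponds to $df-f_y\,dy$.

### 1.3. Connections depending on a parameter

Let $\mathbb F=\mathcal K(\lambda)$, $\mathbb K=\mathcal K((z^{-1}))$ and $\mathcal O=\mathcal K[[z^{-1}]]$, where $z^r=\lambda$. All derivations kill $z$. An element of $\mathbb K$ has *bounded order* if all but finitely many $\partial/\partial u_i^{(n)}$ kill it. This holds for elements algebraic over $\mathbb F$.

Let $\mathfrak m$ be a finite-dimensional $\mathbb F$-space with a connection $\nabla=\partial-U$, and put $\mathfrak m_{\mathbb K}=\mathbb K\otimes\mathfrak m$. Vectors killed by $\nabla$ are called *flat*. The following lemma goes back to Turrittin [Tu52].

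**Lemma 1.2.** *Let $\mathcal K$ be algebraically closed. For a suitable $r$ we have $\mathfrak m_{\mathbb K}=\bigoplus_{q\in z\mathcal K[z]}\mathfrak m_q$, where $\mathfrak m_q$ has a basis in which $\nabla=\partial-q-U_q$, with $U_q$ over $\mathcal O$. A linear map commuting with $\nabla$ between spaces with different exponents is zero.*

*Proof.* We use induction on the dimension $m$, for connections over $\mathbb K$. Take a cyclic vector $s$, with $\nabla^ms+\sum p_i\nabla^{m-i}s=0$. Adding a scalar to $\nabla$ does not affect the claim, so assume $p_1=0$. If all $p_i\in\mathcal O$, we are done.

Otherwise $d=\max(\deg_zp_i)/i$ is positive, and is an integer after enlarging $r$. In the basis $z^{-di}\nabla^is$ we have $U=z^d(U_0+O(z^{-1}))$, where $U_0$ is traceless and not nilpotent. After a change of basis over $\mathcal K$, $U_0$ thus has two diagonal blocks with disjoint spectra. Since $\operatorname{ad}U_0$ is invertible on the off-diagonal blocks, successive changes of basis $1+z^{-k}Y_k$ remove those blocks from $U$. Now apply induction.

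A map $Y$ as in the last assertion satisfies $Y'=(p-q)Y+U_pY-YU_q$ with $p\neq q$. Comparing degrees in $z$ gives $Y=0$. ∎

The decomposition is therefore unique. It passes to subquotients, and exponents add in tensor products. Changing the basis of $\mathfrak m_q$ changes $\operatorname{tr}U_q$ by a logarithmic derivative, whose variational derivative is zero.

For $k\ge-1$ define
$$S_{i,k}=\sum_{n\ge0}(-\operatorname{ad}\nabla)^n\frac{\partial U}{\partial u_i^{(n+k+1)}},\qquad\Theta_i=S_{i,-1},\qquad S(H)=\sum_{i,\,k\ge0}H_i^{(k)}S_{i,k}.\tag{1.3}$$
These give the unique solution, with finitely many non-zero $S_{i,k}$, of
$$X_H(U)=\sum_iH_i\Theta_i+[\nabla,S(H)].\tag{1.4}$$
With $\mathcal X_H=X_H-S(H)$, equation (1.4) reads $[\nabla,\mathcal X_H]=\sum H_i\Theta_i$. By uniqueness, $\Theta_i$ and $\mathcal X_H$ are independent of the basis and compatible with duals and tensor products. By (1.3), they preserve every $\nabla$-stable subspace of $\mathfrak m$, and they are polynomial in $\lambda$ if $U$ is.

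**Lemma 1.3.**

1. *The $\Theta_i$ kill every flat vector of $\mathfrak m_{\mathbb K}$ of bounded order.*
2. *In the basis of Lemma 1.2, the diagonal blocks of $\Theta_i$ and $\mathcal X_H$ are given by (1.3) with $q+U_q$ in place of $U$. In particular the $q$-block of $\Theta_i$ is $\delta q/\delta u_i$ plus a matrix over $\mathcal O$, and its trace is $\delta\operatorname{tr}(q+U_q)/\delta u_i$.*

*Proof.* (1) For such a vector $s$, the expression $\mathcal X_Hs$ contains finitely many derivatives of $H$, and $\nabla\mathcal X_Hs=\sum H_i\Theta_is$. Looking at the highest derivative of $H$ gives $\mathcal X_Hs=0$. Hence $\Theta_is=0$.

(2) In the new basis $\mathcal X_H=X_H-\sum H_i^{(k)}\tilde S_{i,k}$, where $\tilde S_{i,k}\to0$ in the $z^{-1}$-adic topology. Let $\tilde S_{i,-1}$ be the matrix of $\Theta_i$. The $q$-block of (1.4) is
$$\tilde S^{\,q}_{i,k-1}=\frac{\partial(q+U_q)}{\partial u_i^{(k)}}-[\partial-U_q,\tilde S^{\,q}_{i,k}].$$
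Iterate this relation. The remainder tends to zero, because $\operatorname{ad}(\partial-U_q)$ does not raise degrees in $z$. ∎

## 2. Hereditary Operators

In this section $\ell=1$, and $L$ is hereditary of degree $N>0$.

### 2.1. Singular chains

By iterating Picard–Vessiot extensions, choose a differential field $\mathcal U\supset\mathcal K$ with constants $\mathcal C$ on which every non-zero differential operator is surjective and has a full kernel. Being divisible, $\mathcal U$ is an injective $\mathcal K[\partial]$-module. Hence unknowns can be eliminated from linear systems over $\mathcal K$. In particular, if $C_0^{-1}J_0$ is a left minimal decomposition of $L$, then
$$\Gamma(L):=\{(BF,AF):F\in\mathcal U\}=\{(H,K)\in\mathcal U^2:J_0H=C_0K\}.$$
A non-minimal right decomposition gives the same set.

A *chain* is a sequence $H_0,\dots,H_s$ with $(H_i,H_{i+1})\in\Gamma(L)$. It is *singular* if $H_0=H_s=0$. Through $H=\sum H_i\lambda^{s-i}$, singular chains correspond to polynomial solutions of $(J_0-\lambda C_0)H=0$.

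**Lemma 2.1.** *The terms of singular chains form the kernel $\mathcal R$ of a non-zero operator $E\in\mathcal K[\partial]$. The operator $L_1=ELE^{-1}$ has no non-zero singular chain.*

*Proof.* Let $\mathcal R_+$ and $\mathcal R_-$ consist of the terms of chains which start, respectively end, at $0$. Padding chains with zeros shows that both are vector spaces, and $\mathcal R=\mathcal R_+\cap\mathcal R_-$.

The polynomial solutions span a finite-dimensional space over $\mathcal C(\lambda)$, and the coefficients of a polynomial basis span $\mathcal R$. So $\mathcal R$ is finite-dimensional. It is therefore the set of middle terms of the singular chains of one fixed length, and elimination gives $E$.

We have $\Gamma(L_1)=\{(EH,EK):(H,K)\in\Gamma(L)\}$. A singular chain of $L_1$ thus lifts to pairs $(H_i,K_i)\in\Gamma(L)$, $0\le i<s$, such that $H_0$, $H_{i+1}-K_i$ and $K_{s-1}$ lie in $\mathcal R$. Forward induction gives $H_i\in\mathcal R_+$, and backward induction gives $H_i\in\mathcal R_-$. Hence $EH_i=0$. ∎

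Let $L_1=C^{-1}J$ be left minimal. By Lemma 2.1, $C$ and $J$ have no common non-zero solution. So they have no common right factor, and $S_1C+S_2J=1$ for some differential operators $S_1,S_2$. Put
$$\Omega_H=X_H(E)-(D_E)_H=\Delta_H(E)-D_{EH}.$$

**Lemma 2.2.** *For $H\in\mathcal R$ we have $\Omega_H=Z_HE$, where $Z_H\in\mathcal U[\partial]$ has degree at most $1$. Moreover $X_H(L_1)=[Z_H,L_1]$.*

*Proof.* Let $W_F=(\Delta_{AF}(E)-L_1\Delta_{BF}(E))E^{-1}$. By (1.2), identity (0.1) becomes
$$X_{AF}(L_1)-L_1X_{BF}(L_1)=[W_F,L_1].\tag{2.1}$$
Taking Fréchet derivatives in $C(EAF)=J(EBF)$ gives
$$CW_FE=C\Omega_{AF}-J\Omega_{BF}+(D_J)_{EBF}-(D_C)_{EAF}.\tag{2.2}$$
So $W_F$ is a linear family, and (2.1) and Lemma 1.1 give $\deg W_F\le N+1$.

Put $\nu_F=(X_{BF}(L_1)-W_F)EB$. By (2.1), $L_1\nu_F=X_{AF}(L_1)EB-W_FEA$. Therefore
$$\begin{aligned}C\nu_F&=X_{BF}(J)EB-X_{BF}(C)EA-(CW_FE)B,\\ J\nu_F&=X_{AF}(J)EB-X_{AF}(C)EA-(CW_FE)A.\end{aligned}\tag{2.3}$$
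Both right sides are differential operators. Hence so is $\nu_F=S_1C\nu_F+S_2J\nu_F$.

Encode two singular chains by polynomials $H(\lambda)$ and $\tilde H(\kappa)$. Choose polynomials $F,\tilde F$ with
$$(BF,AF)=(H,\lambda H),\qquad(B\tilde F,A\tilde F)=(\tilde H,\kappa\tilde H).$$
Put $\nu=\nu_F(\tilde F)$ and $\beta=\Omega_H(\tilde H)$. Since $EH=E\tilde H=0$, equations (2.2) and (2.3) give
$$C\nu=(J-\lambda C)\beta,\qquad J\nu=\kappa(J-\lambda C)\beta .$$
Thus $(J-\kappa C)\nu=0$, and $\nu=0$ by Lemma 2.1. Then $(J-\lambda C)\beta=0$, and $\beta=0$ for the same reason. So, for $H\in\mathcal R$, the operator $\Omega_H$ kills $\operatorname{Ker}E$ and has the form $Z_HE$.

For consecutive terms $(H,K)=(BF,AF)$ of a singular chain, (2.2) gives $W_F=Z_K-L_1Z_H$. If $\deg Z_K\le1$, the bound on $\deg W_F$ forces $\deg Z_H\le1$. Induction from the end of the chain proves the degree bound. Finally (2.1) reads
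$$X_K(L_1)-[Z_K,L_1]=L_1\big(X_H(L_1)-[Z_H,L_1]\big),$$
and induction from the start of the chain proves the last claim. ∎

### 2.2. Proof of Theorem 0.3

*The variables.* Take $E=\sum_{i\le k}e_i\partial^i$ monic, and let $\omega=\sum e_i\theta_i$. With primes denoting total derivatives of forms,
$$d\omega=dx\wedge\omega'+\Omega,\qquad\Omega=\sum_{i<k}(de_i-e_i'dx)\wedge\theta_i .$$
The forms $\theta_0,\dots,\theta_{k-1},\omega,\omega',\dots$ are a basis of the contact forms. So we can write $\Omega=\Omega^0+\sum_s\eta_s\wedge\omega^{(s)}$, where $\Omega^0$ and the $\eta_s$ involve only $\theta_0,\dots,\theta_{k-1}$.

The contraction of $\Omega$ with $X_H$ is the form corresponding to $\Omega_H$. For $H\in\mathcal R$ it is a combination of $\omega$ and $\omega'$, by Lemma 2.2. These $X_H$ kill all $\omega^{(s)}$, and the Wronskian of $\mathcal R$ is non-zero. Hence $\Omega^0=0$, and $\eta_s=0$ for $s\ge2$. Thus
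$$d\omega\equiv(dx+\eta_1)\wedge\omega'\pmod\omega.$$
It follows that $\omega\wedge d\omega\ne0$ and $\omega\wedge(d\omega)^2=0$.

By the Pfaff–Darboux theorem, $\omega=f(dv-p\,dy)$ with $y,v,p$ functionally independent. In particular $y'\neq0$. Since $\omega$ is a contact form, $p=v_y$. Replacing $E$ by $f^{-1}E$, we may assume $E=\hat D_v$. The functions $v_i=\partial_y^iv$ satisfy $\hat D_{v_i}=\partial_y^iE$, so $y,v_0,v_1,\dots$ are functionally independent. Let $\mathcal K_1$ be the field of functions of these variables.

*The coefficients.* By (1.1), $\hat\Delta_H(E)=\hat D_{EH}$, which means that
$$\Omega_H=X_H(y)\partial_yE-(EH)_yD_y.$$
For $H\in\mathcal R$ we get $Z_H=X_H(y)\partial_y$, so Lemma 2.2 says that $\hat X_H(L_1)=0$. Take $C$ monic in $\partial_y$. Then $\hat X_H(C)L_1=\hat X_H(J)$, and minimality forces $\hat X_H(C)=\hat X_H(J)=0$.

So for each coefficient $c$ of $C$ or $J$, the operator $\hat D_c$ kills $\mathcal R$ and is right divisible by $E$. This says that $dc$ is a combination of $dy$ and the $dv_i$. Hence $c\in\mathcal K_1$.

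*Integrability.* Write $L_1=A_1B_1^{-1}$ minimally over $\mathcal K_1$. Then $(EA,EB)=(A_1T,B_1T)$ for a non-zero differential operator $T$. Let $X^1$ and $D^1$ denote vector fields and Fréchet derivatives in the variables $(y,v)$. On $\mathcal K_1$ we have $\hat X_H=X^1_{EH}$ and $\hat D_c=D^1_cE$. With $G=TF$, formula (1.2) becomes
$$E\mathcal L_{AF}(L)E^{-1}=X^1_{A_1G}(L_1)-\big[(D^1_{A_1})_G+A_1\hat D_GE^{-1},\,L_1\big],$$
and likewise for $B$. The terms containing $\hat D_G$ cancel in (0.1). What remains is the hereditary identity for $L_1$, evaluated on the image of $T$. Since $T\ne0$, it holds identically. By (C3), $L_1$ is integrable.

*Non-degeneracy.* Put $\rho=\sum\rho_kz^{-k}$, with $z^N=\lambda$. Pseudodifferential operators act on the space $\mathbb K\psi$, where $\psi'=\rho\psi$, and (0.4) says that $L^{1/N}\psi=z\psi$. The corresponding eigenfunction of $L_1$ is $E\psi=g\psi$, with $g\in\mathbb K^\times$. So the density series $\rho^1$ of $L_1$ satisfies $y'\rho^1=\rho+g'/g$. If $\rho^1_k-c\rho^1_{-1}$ is a total $y$-derivative, with $c$ constant, then $\gamma_k=c\gamma_{-1}$. Thus $L$ is degenerate whenever $L_1$ is. ∎

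## 3. Integrable Operators

Now $\ell$ is arbitrary and $L$ is integrable.

### 3.1. The Lie algebra of eigenvectors

Since $B$ is invertible over $\mathcal K(\partial)$, the pencil $P$ is invertible over $\mathbb F(\partial)$. So $P$ kills no non-zero multilinear differential expression, and the module of rows
$$\mathcal M=\mathbb F[\partial]^\ell/\mathbb F[\partial]^\ell P$$
has finite dimension $m$ over $\mathbb F$. Let $j$ be an $m\times\ell$ operator whose rows represent a basis. Every linear differential expression in $F$ is then a unique combination of the entries of $jF$ and of $PF,(PF)',\dots$. In particular
$$(\partial-U)j=eP\tag{3.1}$$
for a matrix $U$ and an operator $e$. Divide $e$ as $(\partial-U)\tilde e+e^0$, with $e^0$ of degree zero, and replace $j$ by $j-\tilde eP$. We may thus assume that $e$ is a matrix, with columns $e_1,\dots,e_\ell$.

Let $\mathfrak s=\mathcal M^*=\mathbb F^m$, with the connection $\nabla=\partial-U$. The map $F\mapsto jF$ identifies the solutions of $PF=0$ in $\mathbb K^\ell$ with the flat vectors of $\mathfrak s_{\mathbb K}$. The exponents of $L$ are, by definition, those of $\mathfrak s$.

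**Lemma 3.1.**

1. *The vectors $\nabla^ke_i$ span $\mathfrak s$.*
2. *If the entries of $L^{-1}$ have negative degree, one can take $j,e$ independent of $\lambda$ and $U$ polynomial in $\lambda$.*
3. *Let $\ell=1$, $N>0$ and $a^{1/N}\in\mathcal K$. Then $\mathfrak s$ decomposes as in Lemma 1.2 with $r=N$, without extending $\mathcal K$. Its non-zero exponents are the $\zeta\rho_{-1}z$ with $\zeta^N=1$. They are simple, with density series $\rho(\zeta z)$.*

*Proof.* (1) Let $\pi$ be the projection onto the quotient by the span. Then $\nabla\pi j=\pi eP=0$. So $\pi j=0$, and hence $\pi=0$.

(2) Choose $j,U_0,e$ as above for $A$ in place of $P$, and write $B=cj+RA$ with $c$ a matrix. Then $L^{-1}=c(\partial-U_0)^{-1}e+R$, so $R=0$. Hence (3.1) holds with $U=U_0+\lambda ec$. The passage from $j,A,\partial A,\dots$ to $j,P,\partial P,\dots$ is unitriangular, so $j$ gives a basis of $\mathcal M$.

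(3) The formal solutions $B^{-1}\psi(\zeta z)$, with $\psi$ as in Section 2.2, give $N$ lines with the stated exponents and densities. The quotient of $\mathcal K[\partial][[\lambda^{-1}]]$ by the left ideal generated by $B-\lambda^{-1}A$ is free of rank $\deg B$ over $\mathcal K[[\lambda^{-1}]]$. Its dual gives a subspace of $\mathfrak s_{\mathbb K}$ with exponent $0$ and dimension $\deg B=m-N$. ∎

**Proposition 3.2.** *Define a bilinear bracket on $\mathfrak s$ by $j\mu(F,G)\equiv[jF,jG]$, modulo $PF$, $PG$ and their derivatives. It is a Lie bracket, $\nabla$ is a derivation of it, and*
$$\Theta_i=-\operatorname{ad}e_i.\tag{3.2}$$

*Proof.* The bracket is skew by (0.2). Put $H=PF$, and work modulo $PG$ and its derivatives only. There are matrices $R_1(H)$ and $R_2(H)$, linear differential in $H$, with
$$j\mu(F,G)=[jF,jG]+R_1(H)jG,\qquad X_H(j)G=R_2(H)jG.$$
Apply $\nabla$ to the first equation. By (3.1) and (0.2), the left side gives $eX_H(P)G$. Applying $X_H$ to (3.1) shows that this equals $(-X_H(U)+[\nabla,R_2(H)])jG$. Writing $b$ for the bracket tensor, we obtain
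$$\big(-X_H(U)+[\nabla,R_2(H)-R_1(H)]\big)jG=(\nabla b)(jF,jG)+[eH,jG].$$
The entries of $jF$, $jG$, $H,H',\dots$ are independent variables. Hence $\nabla b=0$, and comparison with (1.4) gives (3.2).

Apply Lemma 1.3(1) to the flat tensor $b$. It shows that each $\operatorname{ad}e_i$ is a derivation of the bracket. If $\operatorname{ad}s$ is a derivation, so is $\operatorname{ad}\nabla s=[\nabla,\operatorname{ad}s]$. By Lemma 3.1(1), every $\operatorname{ad}s$ is a derivation, which is the Jacobi identity. ∎

**Corollary 3.3.** *A flat vector of $\mathfrak s_{\mathbb K}$ of bounded order is central. A flat covector of bounded order vanishes on $[\mathfrak s,\mathfrak s]$.*

*Proof.* By Lemma 1.3(1) and (3.2), it is killed by the adjoint, respectively coadjoint, action of the $e_i$. Applying $\nabla$ repeatedly shows that it is killed by all $\nabla^ke_i$, and these span $\mathfrak s$. ∎

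### 3.2. Symmetries

Call $G\in\mathcal K^\ell$ a *symmetry* of $L$ if $\mathcal L_G(L)=0$. This is equivalent to
$$X_G(P)=D_GP-PV\tag{3.3}$$
for a differential operator $V$ independent of $\lambda$. Indeed, put $V=B^{-1}(D_GB-X_G(B))$. Then $\mathcal L_G(L)=0$ means that $AV=D_GA-X_G(A)$, and in that case $V=S_1AV+S_2BV$ is differential.

**Lemma 3.4.**

1. *If $BF$ is a symmetry, so is $AF$.*
2. *A symmetry $G$ defines an operator $\nabla_G=X_G-\hat V$ on $\mathfrak s$, with $\hat V$ a matrix, which commutes with $\nabla$ and is a derivation of the bracket. If $PF=0$ and $\nabla_G(jF)=0$, then $\{G,BF\}=0$.*

*Proof.* (1) Write $D_FP-\mu(F,\cdot)=V_A-\lambda V_B$. Then (0.2) reads
$$X_{AF}(P)-D_{AF}P+PV_A=\lambda\big(X_{BF}(P)-D_{BF}P+PV_B\big).$$
By (3.3) for $BF$, the right side is $\lambda P(V_B-V)$. The coefficient of $\lambda^2$ gives $V_B=V$. So the left side vanishes, which is (3.3) for $AF$.

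(2) For all $F,\tilde F$ we have
$$\{G,PF\}=P(X_GF-VF),\qquad\{PF,P\tilde F\}=P\big(X_{PF}\tilde F-X_{P\tilde F}F+\mu(F,\tilde F)\big).$$
Insert these in the Jacobi identity for $G,PF,P\tilde F$. The result is $P$ applied to a bidifferential expression, so we may cancel $P$:
$$X_G(\mu)(F,\tilde F)+\mu(VF,\tilde F)+\mu(F,V\tilde F)-V\mu(F,\tilde F)=X_{P\tilde F}(V)F-X_{PF}(V)\tilde F.\tag{3.4}$$
Define $\hat V$ by $X_G(j)+jV\equiv\hat Vj$ modulo left multiples of $P$. For a solution $F$ of $PF=0$ we then have $\nabla_G(jF)=j(X_GF-VF)$.

Let $F,\tilde F$ be generic solutions, so that the entries of $jF$ and $j\tilde F$ are indeterminates. By (3.3), we can extend $X_G$, commuting with $\partial$, by $X_GF=VF$ and $X_G\tilde F=V\tilde F$. Both $\nabla$ and $\nabla_G$ kill $jF$, so they commute. By (3.4), $\nabla_G$ also kills $j\mu(F,\tilde F)=[jF,j\tilde F]$, so it is a derivation.

Finally, suppose $PF=0$ and $\nabla_G(jF)=0$. Then $X_GF-VF$ is a solution killed by $j$, so it vanishes. Hence $\{G,BF\}=B(X_GF-VF)=0$. ∎

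## 4. A necessary and sufficient condition of integrability

By Lemma 1.2, $[\mathfrak s_p,\mathfrak s_q]\subset\mathfrak s_{p+q}$. Each $\nabla_G$ preserves this grading, because its off-diagonal blocks are linear maps commuting with $\nabla$.

Let $\mathfrak r$ and $\mathfrak n$ be the radical and the nilradical of $\mathfrak s$. The first is the Killing orthogonal of $[\mathfrak s,\mathfrak s]$. The second consists of the $s$ such that $\operatorname{tr}(\operatorname{ad}s\operatorname{ad}s_1\cdots\operatorname{ad}s_k)=0$ for all $k\ge0$ and all $s_i$. So both are $\nabla$-stable. We use the same letters for their extensions to $\mathbb K$, which are graded. Consider the condition
$$\mathfrak s_q\subset\mathfrak r\quad\text{for all }q\ne0.\tag{4.1}$$

**Proposition 4.1.** *If (4.1) holds, then $\mathfrak s_q\subset\mathfrak n$ for $q\ne0$, and every $\gamma^q$ has bounded order. If moreover the entries of $L^{-1}$ have negative degree, then $L$ is degenerate.*

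*Proof.* Multiplication by $q$ on each $\mathfrak s_q$ is a $\mathbb K$-linear derivation. Derivations map the radical into the nilradical [Ja62, Chapter III, Theorem 7]. This gives the first claim.

The nilradical acts by zero on the composition factors of the adjoint representation. Hence $\operatorname{ad}s$ has the same characteristic polynomial as $\operatorname{ad}s_0$, where $s_0$ is the component of $s$ in $\mathfrak s_0$. Now $\operatorname{ad}s_0$ is the block diagonal part of $\operatorname{ad}s$. So the trace of each diagonal block of $\operatorname{ad}s$ is a sum of eigenvalues of $\operatorname{ad}s$.

For $s=-e_i$ the trace of the $q$-block is $\gamma^q_i$, by Lemma 1.3(2). It is therefore algebraic over $\mathbb F$, and has bounded order.

For the last claim, take $U$ polynomial in $\lambda$. Let $T=(T_1,\dots,T_\ell)$ be a row of differential operators over $\mathcal K$ which kills $W$, and let $s=-\sum T_i(\nabla)e_i$. The matrix $\operatorname{ad}s=\sum T_i(\operatorname{ad}\nabla)\Theta_i$ is polynomial in $\lambda$. Its diagonal blocks have entries in $\mathcal O$, by Lemma 1.3(2) and because $T(\delta q/\delta u)=0$. So its characteristic polynomial has coefficients in $\mathcal K[\lambda]\cap\mathcal O=\mathcal K$.

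The trace $T\gamma^q$ of the $q$-block is thus algebraic over $\mathcal K$, hence independent of $z$. So each coefficient of a negative power of $z$ in $\gamma^q$ is killed by every $T$ which kills $W$. By the Wronskian criterion, it belongs to $W$. ∎

**Proposition 4.2.** *Suppose that (4.1) fails, and that $L$ is irreducible or its non-zero exponents are simple. Then there are $h\in\mathfrak s_0\cap[\mathfrak s,\mathfrak s]_{\mathbb K}$ and $p\ne0$ with*
$$\nabla h=0,\qquad\nabla_Gh=0\ \text{ for all symmetries }G,\qquad\operatorname{tr}(\operatorname{ad}h|_{\mathfrak s_p})\ne0.$$
*Neither $h$ nor $\gamma^p$ has bounded order.*

*Proof.* Let $\nabla'$ stand for $\nabla$ or for any $\nabla_G$.

*Simple exponents.* On the semisimple algebra $\bar{\mathfrak s}=\mathfrak s_{\mathbb K}/\mathfrak r$, the derivation which multiplies each $\bar{\mathfrak s}_q$ by $q$ is inner, say $\operatorname{ad}t$. Let $\varkappa$ be the Killing form. Choose $q\ne0$, $s\in\bar{\mathfrak s}_q$ and $\tilde s\in\bar{\mathfrak s}_{-q}$ with $\varkappa(s,\tilde s)\ne0$. Then
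$$\sum_pp\operatorname{tr}\big(\operatorname{ad}[s,\tilde s]|_{\bar{\mathfrak s}_p}\big)=\varkappa(t,[s,\tilde s])=q\,\varkappa(s,\tilde s)\ne0.$$
So the line $[\mathfrak s_q,\mathfrak s_{-q}]$ acts non-trivially on some line $\mathfrak s_p$ with $p\ne0$. Let $h$ be its element acting there as $1$. Then $\nabla'h$ lies in the same line and acts on $\mathfrak s_p$ as $[\nabla',1]=0$. Hence $\nabla'h=0$.

*Irreducible $L$.* Let $\mathcal N=\mathcal K[\lambda][\partial]^\ell/\mathcal K[\lambda][\partial]^\ell P$, so that $\mathcal M=\mathbb F\otimes_{\mathcal K[\lambda]}\mathcal N$. Let $\mathcal N'\subset\mathcal N$ be the preimage of the annihilator of $\mathfrak r$. The $\mathcal K(\partial)[\lambda]$-module $\mathcal K(\partial)\otimes_{\mathcal K[\partial]}\mathcal N$ is isomorphic to $\mathcal K(\partial)^\ell$, with $\lambda$ acting through $L$. It is therefore simple. Since localization is exact, one of $\mathcal N'$ and $\mathcal N/\mathcal N'$ is a torsion $\mathcal K[\partial]$-module.

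A connection spanned by torsion elements is a quotient of a connection independent of $\lambda$, so its only exponent is $0$. Thus one of $\mathfrak s/\mathfrak r$ and $\mathfrak r$ has only the exponent $0$. Since (4.1) fails, $\mathfrak r\subset\mathfrak s_0$.

The spaces $\mathfrak s_q$ with $q\ne0$ generate a subalgebra $\mathfrak i$. It is an ideal, because $\mathfrak s_0$ normalizes it. It commutes with $\mathfrak r$, because $[\mathfrak r,\mathfrak s_q]\subset\mathfrak r\cap\mathfrak s_q=0$. So its radical $\mathfrak i\cap\mathfrak r$ is central, and $\mathfrak i=[\mathfrak i,\mathfrak i]\oplus(\mathfrak i\cap\mathfrak r)$ as graded spaces. The generators lie in the first summand, so $\mathfrak i$ is semisimple.

Choose a $\mathbb Q$-linear map $\varphi:z\mathcal K[z]\to\mathbb Q$ with $\varphi(p)\ne0$ for some exponent $p$. There is a unique $h\in\mathfrak i$ acting on each $\mathfrak i_q$ as $\varphi(q)$, and it lies in $\mathfrak i_0$. The element $\nabla'h\in\mathfrak i$ centralizes $\mathfrak i$, so it vanishes.

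*Orders.* Since $h$ is not central, it has unbounded order by Corollary 3.3. Let $\chi(s)$ be the trace of the $p$-block of $\operatorname{ad}s$. This is a flat covector with $\chi(h)\ne0$, so it also has unbounded order. As $\chi(\nabla^ke_i)=-\partial^k\gamma_i^p$, Lemma 3.1(1) gives the same conclusion for $\gamma^p$. ∎

**Proof of Theorems 0.1 and 0.4.** Under the hypotheses of Theorem 0.4, Proposition 4.1 shows that (4.1) fails. Write the element of Proposition 4.2 as $h=jF$, with $PF=0$. Then $F$ has unbounded order. By Lemma 3.4(2), $\{G,BF\}=0$ for every symmetry $G$.

Split $F$ according to the residues modulo $r$ of the powers of $z$. Each part satisfies the same two equations, and one part has unbounded order. After multiplication by a power of $z$, this part is $\sum_{n\ge0}F_n\lambda^{-n}$. The equation $PF=0$ then says that
$$BF_0=0,\qquad BF_{n+1}=AF_n.$$
By Lemma 3.4(1), all $BF_n$ are symmetries. They commute with every symmetry, hence with each other. Their orders are unbounded, because $D_{F_n}=B^{-1}(D_{BF_n}-(D_B)_{F_n})$ and the last term has bounded degree. Taking the trace of the $q$-block of $[\nabla,\nabla_G]=0$ gives $X_G\rho^q\in\partial\mathbb K$, so the densities are conserved. This proves Theorem 0.4.

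Algebraic closedness of $\mathcal K$ was used only to obtain the grading. By Lemma 3.1(3), the same argument therefore proves (1)⇒(3) in Theorem 0.1, with the additional assertions. The implication (3)⇒(2) is trivial, and (2)⇒(1) is (C1). ∎

**Remark 4.3.** If $\ell=1$ and (4.1) fails, there are two opposite non-zero exponents, so $N$ is even. Hence integrable operators of odd positive degree are always degenerate.

## 5. Degenerate Operators

We now prove Theorem 0.2. Here $\ell=1$, and $L$ is integrable and degenerate.

Choose a maximal subset of $\{\rho_{-1},\rho_0\}$ with linearly independent gradients. Adjoin primitives $\sigma_i$ of its elements as new coordinates, and call the resulting field of functions $\tilde{\mathcal K}$. Locally, a density with zero gradient is a total derivative. So $\tilde{\mathcal K}$ contains $y$ and $w\ne0$ with
$$y'=\rho_{-1},\qquad w'=\rho_0w.$$
Put $D_{\sigma_i}=\partial^{-1}D_{\sigma_i'}$, and extend $D$ to $\tilde{\mathcal K}$ by the chain rule.

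Let $\mathcal E$ be the left $\tilde{\mathcal K}$-span of all $D_f$. It is a left $\tilde{\mathcal K}[\partial]$-module containing $1$. Modulo differential operators, $D_{\sigma_i}\equiv\partial^{-1}\,\delta\sigma_i'/\delta u$. By the Wronskian criterion, the $\partial^n$ and the $D_{\sigma_i}$ are therefore a basis of $\mathcal E$. Hence $df\mapsto\hat D_f$ identifies one-forms modulo $dy$ with $\mathcal E$. In particular $\mathcal Q=\{f:\hat D_f=0\}$ is the field of functions of $y$.

**Proposition 5.1.** *There is a non-zero $Z\in\tilde{\mathcal K}(\partial)$ such that $L_0=ZLZ^{-1}$ lies in $\mathcal Q((\partial_y^{-1}))$.*

*Proof.* Since $L$ is degenerate, $\gamma=\sum\gamma_kz^{-k}$ has bounded order. By Propositions 4.2 and 4.1, $\mathfrak s_q\subset\mathfrak n$ for all $q\ne0$.

The map $\operatorname{ev}:\mathcal M\to\mathbb K\psi$, $Y\mapsto YB^{-1}\psi$, commutes with $\partial$. It is the projection onto the line with exponent $-\rho_{-1}z$. Let $\mathfrak m=\mathcal M_1/\mathcal M_2$ be the composition factor of the connection $\mathcal M$ in which this exponent occurs. Then $\operatorname{ev}$ induces an injection of $\mathfrak m$ into $\mathbb K\psi$. Define the *degree* of $s\in\mathfrak m$ as the $z$-degree of $\operatorname{ev}(s)/\psi$.

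By (3.2) and Lemma 3.1(1), $\nabla$-stable subspaces of $\mathcal M$ are stable under the coadjoint action. So $\mathfrak s$ acts on $\mathfrak m$. The subspace $\mathfrak n\mathfrak m$ is proper and $\nabla$-stable, hence zero. Consequently $\Theta$ is block diagonal on $\mathfrak m_{\mathbb K}$. The off-diagonal blocks of $\mathcal X_H$ then commute with $\nabla$, so they vanish too.

Let $\mathcal P\subset\mathfrak m$ be the image of the elements of $\mathcal M_1$ with polynomial coordinates in the basis of Lemma 3.1(2). It is a finitely generated free $\mathcal K[\lambda]$-module spanning $\mathfrak m$, and it is stable under $\nabla$, $\Theta$ and $\mathcal X_H$. Let $\mathcal P_b$ consist of its elements whose component in $\mathfrak m_0$ has coordinates of $z$-degree at most $b$, in the basis of Lemma 1.2. Fix $b$ with $\mathcal P_b\ne0$. By Lemma 1.3(2), the $\mathcal K$-space $\mathcal P_b$ is stable under the same three operators.

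The components of an element with the other non-zero exponents are obtained from its evaluation by $z\mapsto\zeta z$. So the elements of $\mathcal P_b$ of degree at most a given number have all their coordinates of bounded degree, and form a finite-dimensional $\mathcal K$-space. Hence $\mathcal P_b$ contains a non-zero element $\phi$ of least degree $d$. Every element of $\mathcal P_b$ of degree at most $d+1$ then lies in $\mathcal K\nabla\phi+\mathcal K\phi$.

Identify $\phi$ with its evaluation, and normalize it as $\phi=z^d(1+O(z^{-1}))\psi$. Since $\lambda\psi=L\psi$, we have $\phi=Z_1\psi$ with $Z_1\in\mathcal K(\partial)$. Put
$$\tilde\rho=\phi'/\phi=\rho_0+\rho_{-1}\Big(z+\sum_{k\ge1}c_kz^{-k}\Big).$$
Integration by parts gives $X_H\tilde\rho=\gamma H+s_H'$, where $s_H=O(z)$ has coefficients linear differential in $H$. By Lemma 1.3(2), $\Theta\phi=-\gamma\phi$ and $\mathcal X_H\phi=s_H\phi$. Both elements lie in $\mathcal P_b$ and have degree at most $d+1$. In particular
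$$s_H=f_H\tilde\rho+g_H,\qquad f_H,g_H\in\mathcal K.$$

If $\gamma_{-1}\ne0$, the corresponding relation $\gamma=f\tilde\rho+g$ gives $c_k=\gamma_k/\gamma_{-1}$. This is a constant, since $L$ is degenerate.

If $\gamma_{-1}=0$, then $y\in\mathcal K$ and $\gamma_k=0$ for $k\ge1$. The coefficient of $z$ in $s_H$ is $X_Hy$, so $f_H=X_H(y)/y'$. The coefficient of $z^{-k}$ in $X_H\tilde\rho=\gamma H+s_H'$ gives $X_H(c_ky')=(c_kX_Hy)'$, that is, $\hat X_Hc_k=0$.

In both cases $c_k\in\mathcal Q$. Put $Z=w^{-1}Z_1$ and $\Lambda=ZL^{1/N}Z^{-1}$. The formula for $\tilde\rho$ says that $\partial_y=\Lambda+\sum c_k\Lambda^{-k}$. Solving recursively gives $\Lambda\in\mathcal Q((\partial_y^{-1}))$, and $L_0=\Lambda^N$. ∎

It remains to show that this conjugation comes from a change of variables.

**Proposition 5.2.** *There are a non-zero $C\in\mathcal Q[\partial_y]$ and $v\in\tilde{\mathcal K}$ with $CZ=\hat D_v$.*

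*Proof.* Let $\mathcal T$ be the right ideal of those $T\in\tilde{\mathcal K}[\partial]$ for which $ZT$ and the $D_{\sigma_i}T$ are differential. It is non-zero by the Ore property. For $T\in\mathcal T$ and $F\in\tilde{\mathcal K}$, the formula $X_{TF}f=(D_fT)F$ defines a derivation of $\tilde{\mathcal K}$ commuting with $\partial$. The identities of Section 1.2 remain valid for it. Indeed, $\Delta_{TF}(D_f)=D_{X_{TF}f}$ holds for $f=\sigma_i$ because it holds for $\sigma_i'$. The vector fields $\hat X_{TF}$ separate one-forms modulo $dy$.

Write $L_0=C_0^{-1}J_0$ minimally, with $C_0$ monic in $\partial_y$. As in Section 2.2, the equations $\hat X_{TF}(L_0)=0$ imply $C_0,J_0\in\mathcal Q[\partial_y]$.

Define
$$\Omega_T(F)=\hat\Delta_{TF}(Z)-\hat D_{(ZT)F}.$$
The terms containing $D_F$ cancel, so this is a linear family. Since $\Omega_{TT'}(F)=\Omega_T(T'F)$, its degree is the same for all non-zero $T\in\mathcal T$.

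Choose $T=BT_1\ne0$ such that both $T$ and $LT=AT_1$ lie in $\mathcal T$. From $C_0ZLT=J_0ZT$ and (1.1) we get $\hat D_{(ZLT)F}=L_0\hat D_{(ZT)F}$. The operator $L$ is hereditary [Car17, Lemma 3.8], so (0.1) and (1.2) give
$$\big[(\Omega_{LT}(F)-L_0\Omega_T(F))Z^{-1},\,L_0\big]=0.$$
By Lemma 1.1, $\Omega_{LT}=L_0\Omega_T$. The families $\Omega_{LT}$ and $\Omega_T$ have the same degree, while $\deg L_0>0$. So they vanish, and
$$\hat\Delta_{TF}(Z)=\hat D_{(ZT)F}\qquad\text{for all }T\in\mathcal T.$$

Let $C$ be monic in $\partial_y$ and of least degree such that $\alpha=CZ\in\mathcal E$. The operator $\hat\Delta_{TF}$ preserves $\mathcal E$, so
$$\hat X_{TF}(C)Z=\hat\Delta_{TF}(\alpha)-C\hat D_{(ZT)F}\in\mathcal E.$$
By minimality, $\hat X_{TF}(C)=0$. Hence $C\in\mathcal Q[\partial_y]$ and $\hat\Delta_{TF}(\alpha)=\hat D_{(\alpha T)F}$.

View $\alpha$ as a one-form on the leaves $y=\text{const}$. By (1.1), $\hat\Delta_{TF}$ is the Lie derivative along $\hat X_{TF}$, and $(\alpha T)F=\alpha(\hat X_{TF})$. Cartan's formula now shows that the contraction of $d\alpha$ with every $\hat X_{TF}$ vanishes on the leaves. So $\alpha$ is closed on the leaves. It involves finitely many variables, and the Poincaré lemma gives $\alpha=\hat D_v$. ∎

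In the variables $(y,v)$ the operator $L$ is $CL_0C^{-1}\in\mathcal Q(\partial_y)$. This proves Theorem 0.2. ∎

## 6. Examples

### 6.1. The first density

For $L=\partial^N+a_1\partial^{N-1}+a_2\partial^{N-2}+\cdots$ we have $\gamma_{-1}=0$ and
$$-N\rho_1\equiv a_2-\frac{N-1}{2N}a_1^2\pmod{\partial\mathcal K}.$$
If this function has non-zero gradient and $L$ is integrable, Theorem 0.1 applies, whatever the remaining terms of $L$ are. For the Korteweg–de Vries operator $\partial^2+2u+u'\partial^{-1}$, the function is $2u$.

### 6.2. Degenerate operators

The operator $L=\partial+\partial^{-1}$ is integrable, with $\mu=0$. If $G_n=BF_n$ comes from (0.3), then $\partial^nD_{G_n}=(\partial^2+1)^nD_{G_0}$. So every $\partial^n$ divides $D_{G_0}$ on the left, and all $D_{G_n}$ vanish. Thus $L$ generates no integrable system.

The Burgers operator $\partial(\partial+u)\partial^{-1}$ is also degenerate, and it does generate one. It is linearized by $y=x$, $v=\exp\int u\,dx$.

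### 6.3. Not every element of the kernel is a starting point

Let $K=2u\partial+u'$, and let $R=\partial^3K^{-1}$ be the Harry Dym operator. Put $L=R+R^{-1}$. It is hereditary, being a rational function of a hereditary operator. Its non-local part is
$$\tfrac12(u^{-1/2})'''\partial^{-1}u^{-1/2}+\tfrac12K(x^2)\partial^{-1}-K(x)\partial^{-1}x+\tfrac12u'\partial^{-1}x^2,$$
so it is integrable by (C4). Its densities $\rho_{-1}$ and $\rho_1$ are those of $R$. Up to non-zero constants and total derivatives, they are $u^{1/2}$ and $u^{-5/2}u'^2$. So Theorem 0.1 applies.

On the other hand $u'\in A(\operatorname{Ker}B)$, while $u'\notin\operatorname{Im}B$ because $xu'\notin\partial\mathcal K$. From the corresponding $F_0$ the scheme stops at once. In particular $L$ satisfies neither the parity assumption of [Car17] nor the normality condition of [Se05].

### 6.4. The substitution is needed

Pulling the Korteweg–de Vries operator back by $u\mapsto u''$ gives the non-degenerate hereditary operator
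$$L=\partial^{-2}(\partial^4+2u''\partial^2+u'''\partial).$$
Its non-local part is $x\partial^{-1}u^{(4)}-\partial^{-1}(xu^{(4)}+3u''')$. The Fréchet derivative $x\partial^4+3\partial^3$ of the last function is not self-adjoint. By (C4) and (C1), $L$ generates no integrable system. The substitution $v=u'$ turns it into the operator of the potential Korteweg–de Vries hierarchy.

### 6.5. A reducible operator with a double exponent

Let $\ell=3$, $p_1=(2u_1,-2u_2,u_3)^t$, $p_2=(0,0,u_1)^t$ and
$$L=\operatorname{diag}(1,-1,1)\,\partial-p_1\partial^{-1}D_{u_1u_2}-p_2\partial^{-1}D_{u_2u_3}.$$
This is the hereditary operator of the two-component vector AKNS hierarchy, restricted to the invariant locus where one of its four fields vanishes.

The columns of $B$ generate the right module of columns $T$ for which $\partial^{-1}D_{u_1u_2}T$ and $\partial^{-1}D_{u_2u_3}T$ are differential. The flows conserving $u_1u_2$ and $u_2u_3$ form a Lie algebra, so $B$ satisfies an identity of the form (0.2). The proof of (C2) applies to matrices, and shows that $L$ is integrable. Its non-zero exponents are $z,z,-z$, and the last one carries the AKNS densities. So (a) and (b) of Theorem 0.4 both hold.

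However, $A(\operatorname{Ker}B)\subset\langle p_1,p_2\rangle$, and
$$X_{c_1p_1+c_2p_2}(u_2u_3)=-c_1u_2u_3+c_2u_1u_2$$
is a total derivative only if $c_1=c_2=0$. Hence every solution of (0.3) with $BF_0=0$ has $BF_n=0$ for all $n$.
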